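\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{A short proof of the Schmidt--Tuller formulas \\ for one-dimensional packings and coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Kupavskii and Sagdeev proved the formulas conjectured by Schmidt and Tuller for the packing and covering densities of a three-point set of integers. We give a shorter proof, in which both formulas come from averaging over the translates of one closed walk.
\end{abstract}

\section{Introduction}

Fix a finite set $S\subset\Z$. The \emph{upper} and \emph{lower densities} $\overline d(A)$ and $\underline d(A)$ of a set $A\subset\Z$ are the upper and lower limits of $|A\cap[-n,n]|/(2n+1)$ as $n\to\infty$. We are interested in two extremal quantities.

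\begin{itemize}
\item A set $A$ is \emph{$S$-packing} if every integer lies in at most one of the translates $S+x$, $x\in A$. The \emph{packing density} $d_p(S)$ is the supremum of $\overline d(A)$ over such sets.
\item A set $A$ is \emph{$S$-covering} if every integer lies in at least one of the translates $S+x$, $x\in A$. The \emph{covering density} $d_c(S)$ is the infimum of $\underline d(A)$ over such sets.
\end{itemize}

The first nontrivial case is $|S|=3$, for which Newman~\cite{New} obtained the sharp general bound $d_c(S)\le 2/5$. In 2008, Schmidt and Tuller~\cite{ST} conjectured the exact values of both densities for every three-point set. The packing half is equivalent to an earlier conjecture of Rabinowitz and Proulx~\cite{RP}, which had been proved by Liu and Zhu~\cite{LZ}. Huang~\cite{Hua} determined the covering density of the sets $\{0,1,s\}$. The whole conjecture was settled by Frankl, Kupavskii and Sagdeev~\cite{FKS}, and the purpose of this note is to give a simpler proof of their theorem.

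\begin{Theorem}[\cite{FKS}; for packings also \cite{LZ}]\label{thm:main}
If $a,b$ are coprime positive integers and $S=\{0,a,a+b\}$, then
\[
d_p(S)=\max\left(\frac{\lfloor (a+2b)/3\rfloor}{a+2b},\frac{\lfloor (2a+b)/3\rfloor}{2a+b}\right)
\]
and
\[
d_c(S)=\min\left(\frac{\lceil (a+2b)/3\rceil}{a+2b},\frac{\lceil (2a+b)/3\rceil}{2a+b}\right).
\]
\end{Theorem}

Sets attaining these values are easy to write down, and the difficulty is to show that they are optimal. The argument of~\cite{FKS}, the only earlier proof of the full theorem that we know of, divides a pair of overlapping intervals into five parts and combines a double count with an auxiliary injection. This is done twice, with different partitions for packings and coverings. The outcome is an alternative between a bound for one interval and a bound for the pair, which a further argument converts into a bound on the density.

We keep the general plan of rounding a local count and then averaging it, but we count along a closed walk of length $2(2a+b)$. Every translate of the walk satisfies the same inequality, so it only remains to add these inequalities up. For packings, the inequality is immediate. For coverings, it holds once we add an integer-valued correction of mean zero. The two cases are treated in Sections~\ref{sec:pack} and~\ref{sec:cov}, and no outside results are used.

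\subsection{Related results}

Write $d_f(S)$ for the supremum of the upper densities of sets containing no translate of $S$, and $d_f(S,-S)$ for the same supremum when translates of $-S$ are forbidden too. The following strengthening of the covering formula also comes out of the proof.

\begin{Theorem}[\cite{FKS}]\label{thm:free}
For $S$ as in Theorem~\ref{thm:main}, we have $d_f(S,-S)=d_f(S)=1-d_c(S)$.
\end{Theorem}

Our tools have relatives in graph theory. The $S$-packing sets are the independent sets of the distance graph on $\Z$ with distances $a,b,a+b$, and our walk is a homomorphism from the square of a cycle to this graph. Bounding an independence ratio through a homomorphism is the idea of the no-homomorphism lemma of Albertson and Collins~\cite{AC}. The walk traces a chain of rhombi joined along their sides; chains of rhombi joined at their tips were used by Cervantes and Krebs~\cite{CK} as obstructions to $3$-colouring Cayley graphs. Finally, our correction term rests on the fact that monochromatic triples in a two-colouring can be counted through pairs, as in Goodman's count of monochromatic triangles~\cite{Goo}.

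\section{Proof of Theorem~\ref{thm:main} for packings}\label{sec:pack}

From now on, $S$ is as in Theorem~\ref{thm:main} and $m=2a+b$. Interchanging $a$ and $b$ replaces $S$ by its reflection $\{0,b,a+b\}=a+b-S$ and changes none of the quantities in the two theorems. The sum of $2a+b$ and $a+2b$ is divisible by $3$. Hence, by such an interchange, we can arrange either one of the conditions $m\not\equiv2\pmod 3$ and $m\not\equiv1\pmod 3$, as we please.

We begin with the known constructions, see~\cite{RP,ST,FKS}.

\begin{Proposition}\label{prop:constr}
We have $d_p(S)\ge\lfloor m/3\rfloor/m$ and $d_c(S)\le\lceil m/3\rceil/m$. The same holds with $a+2b$ in place of $m$.
\end{Proposition}

\begin{proof}
Modulo $m$, the number $a$ is invertible and $S\equiv\{-a,0,a\}$. For $1\le k\le\lceil m/3\rceil$, the set
\[
A_k=\{0,3a,\dots,3(k-1)a\}+m\Z
\]
has density $k/m$. The $3k$ sums $3ja+x$, where $0\le j<k$ and $x\in S$, are congruent to the consecutive multiples $-a,0,a,\dots,(3k-2)a$. These are distinct modulo $m$ if $3k\le m$, and they include all residues if $3k\ge m$. So $A_{\lfloor m/3\rfloor}$ is $S$-packing and $A_{\lceil m/3\rceil}$ is $S$-covering. For the last assertion, interchange $a$ and $b$.
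\end{proof}

Call a quadruple of integers $(p,q,r,s)$ a \emph{rhombus} if $\{p,q,r\}$ is a translate of $-S$ and $p+s=q+r$. In that case $\{q,r,s\}=q+r-\{p,q,r\}$ is a translate of $S$. Both halves of Theorem~\ref{thm:main} rest on the next lemma.

\begin{Lemma}\label{lem:walk}
There are integers $z_1,\dots,z_{2m}$, not necessarily distinct, and rhombi $(p_i,q_i,r_i,s_i)$, $1\le i\le m$, such that every real function $g$ on $\Z$ satisfies
\begin{equation}\label{eq:walk}
\sum_{i=1}^m\bigl(g(p_i)+2g(q_i)+2g(r_i)+g(s_i)\bigr)=3\sum_{j=1}^{2m}g(z_j).
\end{equation}
\end{Lemma}

\begin{proof}
Take a walk $z_1,z_2,\dots$ with $2m$ steps, in which every odd-numbered step equals $b$. Among the $m$ even-numbered steps, let the first $a$ equal $a$ and the remaining $a+b$ equal $-(a+b)$. The walk is closed, because
\[
(2a+b)b+a^2-(a+b)^2=0,
\]
so we may read indices modulo $2m$. Each of the $m$ quadruples $(z_{2i-1},z_{2i},z_{2i+1},z_{2i+2})$ is a translate of
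\[
(0,\ b,\ a+b,\ a+2b)\qquad\text{or}\qquad(a,\ a+b,\ 0,\ b).
\]
The former is a rhombus, and the latter is a rhombus when read backwards. These are our $m$ rhombi. Every index $j$ occurs once at an end of a quadruple and once in its middle, which gives~\eqref{eq:walk}.
\end{proof}

For instance, for $S=\{0,1,3\}$ the walk is $0,2,3,5,2,4,1,3,0$.

Given $A\subset\Z$ and $x\in\Z$, let $f_x(t)=1$ if $x+t\in A$, and $f_x(t)=0$ otherwise. Shifting the argument of a bounded function by a fixed integer changes its sum over $[-n,n]$ by $O(1)$ as $n\to\infty$. In particular,
\begin{equation}\label{eq:avg}
\sum_{t=-n}^n\sum_{j=1}^{2m}f_{z_j}(t)=2m\,|A\cap[-n,n]|+O(1).
\end{equation}

\begin{Proposition}\label{prop:pack}
Every $S$-packing set $A$ satisfies $\overline d(A)\le\lfloor 2m/3\rfloor/(2m)$.
\end{Proposition}

\begin{proof}
No two points of $A$ differ by $a$, $b$ or $a+b$, so $A$ has at most one point in any translate of $S$ or of $-S$. Thus every rhombus satisfies
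\[
f_p+2f_q+2f_r+f_s=(f_p+f_q+f_r)+(f_q+f_r+f_s)\le2.
\]
By~\eqref{eq:walk} with $g(x)=f_x(t)$, the integer $\sum_j f_{z_j}(t)$ is at most $2m/3$, and hence at most $\lfloor 2m/3\rfloor$, for every $t$. Now apply~\eqref{eq:avg}.
\end{proof}

To conclude, arrange that $m\not\equiv2\pmod3$. Then $\lfloor 2m/3\rfloor=2\lfloor m/3\rfloor$, so Proposition~\ref{prop:pack} bounds $d_p(S)$ from above by one entry of the maximum in Theorem~\ref{thm:main}. Proposition~\ref{prop:constr} bounds it from below by both entries, and the packing formula follows.

\section{Proof of Theorem~\ref{thm:main} for coverings and of Theorem~\ref{thm:free}}\label{sec:cov}

A set $A$ is $S$-covering exactly when it meets every translate of $-S$. It may still miss a translate of $S$, so we cannot simply reverse the inequalities in the last proof. The following lemma makes up for this.

\begin{Lemma}\label{lem:corr}
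Let $A$ be $S$-covering, let $(p,q,r,s)$ be a rhombus, and put $\delta=(f_s-f_p)(f_q+f_r-1)$. Then
\[
f_p+2f_q+2f_r+f_s+3\delta\ge2\qquad\text{and}\qquad\sum_{t=-n}^n\delta(t)=O(1).
\]
\end{Lemma}

\begin{proof}
At a given $t$, the left-hand side of the inequality equals
\[
4f_p-2f_s,\qquad 2+f_p+f_s,\qquad\text{or}\qquad 4-2f_p+4f_s,
\]
according as $f_q+f_r$ is $0$, $1$ or $2$. In the first case $f_p=1$, since $A$ meets $\{p,q,r\}+t$. So the value is always at least $2$. Next,
\[
\delta=(f_sf_q-f_rf_p)+(f_sf_r-f_qf_p)-(f_s-f_p).
\]
As $s-r=q-p$ and $s-q=r-p$, each bracket is the difference of a bounded function and one of its shifts. Its sum over $[-n,n]$ is therefore $O(1)$.
\end{proof}

The correction has a simple meaning. If the integers are coloured by membership in $A$, then $\delta(t)$ is the indicator that $\{q,r,s\}+t$ is monochromatic minus the indicator that $\{p,q,r\}+t$ is monochromatic. Thus the translates of $S$ that miss $A$ are paid for, on average, by the translates of $-S$ that lie inside $A$.

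\begin{Proposition}\label{prop:cov}
Every $S$-covering set $A$ satisfies $\underline d(A)\ge\lceil 2m/3\rceil/(2m)$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:corr} to the $m$ rhombi of Lemma~\ref{lem:walk}, and let $\delta_1,\dots,\delta_m$ be their corrections. Adding the $m$ inequalities and using~\eqref{eq:walk}, we see that the integer
\[
\sum_{j=1}^{2m}f_{z_j}(t)+\sum_{i=1}^m\delta_i(t)
\]
is at least $2m/3$, and hence at least $\lceil 2m/3\rceil$, for every $t$. Sum this over $t\in[-n,n]$. The corrections contribute $O(1)$, so~\eqref{eq:avg} gives
\[
2m\,|A\cap[-n,n]|\ge(2n+1)\lceil 2m/3\rceil-O(1).\qedhere
\]
\end{proof}

Now arrange that $m\not\equiv1\pmod3$. Then $\lceil 2m/3\rceil=2\lceil m/3\rceil$, so Proposition~\ref{prop:cov} bounds $d_c(S)$ from below by the entry $\lceil m/3\rceil/m$ of the minimum in Theorem~\ref{thm:main}. Proposition~\ref{prop:constr} bounds it from above by both entries. This proves Theorem~\ref{thm:main}.

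For Theorem~\ref{thm:free}, keep the same choice of $m$. If $B$ contains no translate of $S$, then $-(\Z\setminus B)$ is $S$-covering, whence $d_f(S,-S)\le d_f(S)\le1-d_c(S)$. On the other hand, the covering set $A_{\lceil m/3\rceil}$ meets every translate of $-S$. It also meets every translate of $S$, because it is $m$-periodic and $S\equiv-S\pmod m$. Its complement has density $1-d_c(S)$, so $d_f(S,-S)\ge1-d_c(S)$, and Theorem~\ref{thm:free} follows.

{\small
\begin{thebibliography}{9}

\bibitem{AC} M.O. Albertson, K.L. Collins, {\it Homomorphisms of $3$-chromatic graphs}, Discrete Math., {\bf 54} (1985), 127--132.

\bibitem{CK} J. Cervantes, M. Krebs, {\it Chromatic numbers of Cayley graphs of abelian groups: Cases of small dimension and rank}, arXiv:2303.06272.

\bibitem{FKS} N. Frankl, A. Kupavskii, A. Sagdeev, {\it Solution to a conjecture of Schmidt and Tuller on one-dimensional packings and coverings}, arXiv:2203.03873.

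\bibitem{Goo} A.W. Goodman, {\it On sets of acquaintances and strangers at any party}, Amer. Math. Monthly, {\bf 66} (1959), 778--783.

\bibitem{Hua} J. Huang, {\it Domination ratio of integer distance digraphs}, arXiv:1903.01844.

\bibitem{LZ} D.D.-F. Liu, X. Zhu, {\it Fractional chromatic number and circular chromatic number for distance graphs with large clique size}, J. Graph Theory, {\bf 47} (2004), 129--146.

\bibitem{New} D.J. Newman, {\it Complements of finite sets of integers}, Michigan Math. J., {\bf 14} (1967), 481--486.

\bibitem{RP} J.H. Rabinowitz, V.K. Proulx, {\it An asymptotic approach to the channel assignment problem}, SIAM J. Algebr. Discrete Methods, {\bf 6} (1985), 507--518.

\bibitem{ST} W.M. Schmidt, D.M. Tuller, {\it Covering and packing in $\Z^n$ and $\mathbb R^n$, (I)}, Monatsh. Math., {\bf 153} (2008), 265--281.

\end{thebibliography}}

\end{document}
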